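\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ev}{ev}
\newcommand{\calM}{\mathcal M}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calO}{\mathcal O}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\HO}{H^\ast_{\mathrm{orbi}}}
\newcommand{\PW}{\P(w)}
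\newcommand{\one}{{\mathbf 1}}
\newcommand{\h}{\hbar}

\begin{document}

\title{Orbifold quantum cohomology of weighted projective spaces
from the line through two points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula for orbifold quantum multiplication by the hyperplane class of a weighted projective space with arbitrary weights. No mirror theorem, torus localization or descendant invariant is used. A congruence for the degree leaves one unknown in each column of the matrix. The unknown is found by counting the automorphisms of a single orbifold line or, in one exceptional case, by associativity. The description of the quantum D-module and its self-adjointness follow.
\end{abstract}

\section{Introduction}\label{intro}

Let $w_0,\dots,w_n$ be positive integers, with $n\ge1$. The small orbifold quantum cohomology of the stack
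\[
\PW=[(\C^{n+1}-\{0\})/\C^\ast],
\qquad \text{$\C^\ast$ acting with weights $-w_0,\dots,-w_n$,}
\]
is encoded in the differential operator
\[
T_w-q=\prod_{j=0}^n\ \prod_{\nu=0}^{w_j-1}(w_j\h\partial-\nu\h)\ -\ q,
\qquad \partial=q\tfrac{d}{dq}.
\]
Guest and Sakai \cite{GS} extracted a product, a grading and a pairing from this operator. The central statement, Theorem \ref{matrix} below, gives the matrix of quantum multiplication by the hyperplane class $p$. To identify their product with the one defined by Gromov-Witten invariants, they appeal to the mirror theorem of Coates, Corti, Lee and Tseng \cite{CCLT}, to whom Theorem \ref{matrix} is due.

For $\C P^n$ there is a much easier argument. The grading shows that $p\circ p^n$ is a multiple of $q$, and the multiple is $1$ because two points lie on one line. Direct counts of this kind were made for $\P(a,b)$ by Abramovich, Graber and Vistoli (section 9 of \cite{AGV}), and for $\P(1,1,2,2,2)$ by Ruan \cite{Ru}. For general weights Mann \cite{Ma} singled out the invariants which are needed and conjectured their values, but his proof of these values relies on \cite{CCLT}.

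The proof in \cite{CCLT} compares two compactifications of a space of parametrized orbifold curves, obtains the $J$-function by equivariant localization, and differentiates it to recover the product. Later approaches apply to more general toric orbifolds. They rest on the toric mirror theorem \cite{CCIT}, quasimap wall-crossing \cite{CCK}, the quantum Kirwan map \cite{GW}, or the orbifold Seidel representation \cite{TW}.

The main goal of this paper (section \ref{direct}) is to show that the argument for $\C P^n$ can be made to work for all weights. From Gromov-Witten theory we need only the definitions, the grading, associativity and the divisor equation. The obstacle to a direct count is that the moduli spaces can contain obstructed maps with contracted orbifold components. We avoid these by sending the two marked points to \emph{different} coordinate points, which leaves exactly one map. When the two sectors offer no such choice, associativity reduces the problem to a pair of sectors which do.

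The second goal (section \ref{dmodule}) is to recover the results of \cite{GS} on the D-module of $T_w-q$, including its self-adjointness, without their case-by-case induction. We do not discuss the conditional method for hypersurfaces proposed in the last section of \cite{GS}.

The closest precedent for our count is the use of a map of minimal degree in section 9 of \cite{AGV}. The ingredients of Lemma \ref{shape} are also known. The ordered list of fractions and the dimension count are used in \cite{Ma}, following \cite{DS}, and the congruence (\ref{congruence}) underlies the Picard group symmetry of \cite{Ir}, which is applied to $\PW$ in \cite{DM}.

\section{Notation for orbifold Gromov-Witten theory}\label{notation}

Our conventions are those of \cite{CCLT} and \cite{GS}, except that we do not reduce the labels of the sectors modulo $1$. Put
\[
s=\sum_j w_j,\qquad w^w=\prod_j w_j^{w_j},\qquad
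l=\operatorname{lcm}(w_0,\dots,w_n),\qquad
F=\bigcup_j \tfrac1{w_j}\Z .
\]
For $f\in F$ put
\[
S_f=\{j \mid w_jf\in\Z\},\qquad u_f=|S_f|,\qquad m_f=\prod_{j\in S_f}w_j,
\]
and let $V_f\subseteq\C^{n+1}$ be the coordinate subspace indexed by $S_f$. These data are unchanged by $f\mapsto f+1$ and by $f\mapsto -f$. If $f<g$ are consecutive elements of $F$, then
\begin{equation}\label{gap}
g-f\le 1/w_h\quad\text{for every $h$},
\end{equation}
since no multiple of $1/w_h$ lies strictly between them.

The orbifold cohomology is $\HO\PW=\bigoplus_{f\in F/\Z}H^\ast\P(V_f)$. The summand labelled by $f$ has basis $\one_fp^a$, $0\le a<u_f$, where $p=c_1(\calO(1))$. Writing $\lan\ \ran$ for the fractional part, the grading and the pairing are
\begin{gather*}
|\one_fp^a|=2a+2\age\one_f,\qquad \age\one_f=\sum_j\lan -w_jf\ran,\\
(\one_fp^a,\one_gp^b)=
\begin{cases}
1/m_f&\text{if $f+g\in\Z$ and $a+b=u_f-1$,}\\
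0&\text{otherwise.}
\end{cases}
\end{gather*}

A genus zero twisted stable map $\phi:C\to\PW$ consists of a marked twisted nodal curve $C$ of genus zero, a line bundle $L=\phi^\ast\calO(1)$, and sections $z_j\in H^0(C,L^{w_j})$ with no common zero. The isotropy groups of $C$ must act faithfully on $L$. The degree of $\phi$ is $\deg L$. Each component has degree $\ge0$, with equality exactly when it is contracted, and a contracted component must have at least three special points (marked points or nodes).

We say that a special point of a component has \emph{type} $f\in\Q/\Z$ if $L$ has age $\lan-f\ran$ there. The order of the point is then the denominator of $f$. Every $z_j$ with $w_jf\notin\Z$ vanishes at the point, so $f\in F$. A marked point of type $f$ is evaluated in the sector $\P(V_f)$.

We use the following foundational facts; see \cite{AGV}, or the summary in section 2 of \cite{CCLT}.

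\medskip\noindent
(A) \emph{Line bundles.} A smooth twisted curve is a root stack over its coarse pointed curve, and has the same automorphisms and deformations. In genus zero, a line bundle on it is determined by its degree and its ages. It has the form $\calO(D)$ for a $\Q$-divisor $D=\sum e_x[x]$ on $\C P^1$, with degree $\sum e_x$, ages $\lan e_x\ran$, and the same cohomology as $\calO_{\C P^1}(\lfloor D\rfloor)$. In particular
\begin{equation}\label{congruence}
\text{degree}\ +\ \text{sum of the types}\ \in\ \Z
\end{equation}
for each component of a twisted stable map, with its special points. The two branches of a node have opposite types, so (\ref{congruence}) also holds for the whole curve, with its marked points.

\medskip\noindent
(B) \emph{Invariants.} The maps of degree $d$ with marked points of given types form a proper Deligne-Mumford stack $\calK$ with a virtual class, and
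\[
\lan a_1,\dots,a_k\ran_d=\int_{[\calK]^{\mathrm{vir}}}\ev_1^\ast a_1\cdots\ev_k^\ast a_k .
\]
On the open set where $H^1(C,\phi^\ast T\PW)=0$, the stack is smooth and its virtual class is its fundamental class. By the Euler sequence, this vanishing holds if $H^1(C,L^{w_j})=0$ for all $j$. For $d>0$ we have the divisor equation $\lan p,a,b\ran_d=d\lan a,b\ran_d$.

\medskip\noindent
(C) \emph{The product.} The formula\footnote{The evaluation maps go to the rigidified inertia stack, whose cohomology is identified with $\HO\PW$ through the coarse moduli space. The factor in \cite{AGV} given by the order of the last marked point is absorbed by taking the pairing on the inertia stack itself.}
$(a\circ b,c)=\sum_d\lan a,b,c\ran_d\,q^d$ defines a commutative associative product on $\HO\PW\otimes\C[q^{1/l}]$ with identity $1=\one_0$. It is graded, with $|q|=2s$. At $q=0$ it is the orbifold cup product, in which $p$ acts on each $H^\ast\P(V_f)$ by the ordinary cup product.

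\section{The matrix of the product: statement of results}\label{results}

List the fractions $\nu/w_j$ ($\nu\in\Z$, $0\le j\le n$) in order, with repetitions:
\[
\cdots\le\si_{-1}<\si_0=\cdots=\si_n=0<\si_{n+1}\le\cdots .
\]
Thus $\si_{\al+s}=\si_\al+1$. An element $f\in F$ occurs $u_f$ times. Counting the fractions between $0$ and $f$, we see that its first occurrence has index
\[
N(f)=\sum_j\lceil w_jf\rceil=sf+\age\one_f .
\]
Define $c_{N(f)+a}=\one_fp^a$ for $0\le a<u_f$. Then $c_{\al+s}=c_\al$, and $c_0=1$, $c_1=p,\dots,c_{s-1}$ is the standard basis of $\HO\PW$. The formula for $N(f)$ gives
\begin{equation}\label{degree}
\tfrac12|c_\al|=\al-s\si_\al\qquad(\al\in\Z).
\end{equation}

\begin{definition}
For $\al\in\Z$, write $f=\si_{\al-1}$ and $g=\si_\al$, and put
\[
r_\al=
\begin{cases}
\tfrac1{m_f}\,q^{g-f}&\text{if $f<g$,}\\
1&\text{if $f=g$.}
\end{cases}
\]
\end{definition}

\noindent The following is Theorem 3.3 of \cite{GS} and Theorem 1.1 of \cite{CCLT}.

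\begin{theorem}\label{matrix}
We have $p\circ c_{\al-1}=r_\al c_\al$ for all $\al$. In other words, in the basis $c_0,\dots,c_{s-1}$ the operator $p\,\circ$ has matrix
\[
\begin{pmatrix}
0&&&r_s\\
r_1&\ddots&&\\
&\ddots&\ddots&\\
&&r_{s-1}&0
\end{pmatrix}.
\]
In particular $p$ generates the ring once $q$ is inverted.
\end{theorem}

The theorem determines every product. Put $R_\al=r_1\cdots r_\al$ for $\al\ge0$. The $\al$-th quantum power of $p$ is $R_\al c_\al$, so
\[
c_\al\circ c_\be=\frac{R_{\al+\be}}{R_\al R_\be}\,c_{\al+\be}.
\]
As $R_s=q/w^w$, the ring with $q$ inverted is $\C[p,q^{\pm1/l}]/(w^wp^s-q)$.

\section{Direct approach from orbifold lines}\label{direct}

We prove Theorem \ref{matrix} in three steps.

\medskip\noindent{\em 1. The shape of the matrix}

\begin{lemma}\label{shape}
The product $c_\al\circ c_\be$ is a constant multiple of
$q^{\si_{\al+\be}-\si_\al-\si_\be}\,c_{\al+\be}$.
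\end{lemma}

\begin{proof}
If $q^dc_\ga$ occurs in $c_\al\circ c_\be$, there is a map of degree $d$ with marked points of types $\si_\al,\si_\be,-\si_\ga$. By (\ref{congruence}), after changing $\ga$ by a multiple of $s$ we have $d=\si_\ga-\si_\al-\si_\be$. By (\ref{degree}), homogeneity says that
\[
(\al-s\si_\al)+(\be-s\si_\be)=sd+(\ga-s\si_\ga).
\]
Hence $\ga=\al+\be$.
\end{proof}

Since $p=c_1$ and $\si_1=0$, the product $p\circ c_{\al-1}$ is a multiple of $q^{\si_\al-\si_{\al-1}}c_\al$. If $\si_{\al-1}=\si_\al$, it therefore equals the cup product, which is $c_\al$. It remains to prove that
\begin{equation}\label{goal}
p\circ\one_fp^{u_f-1}=\tfrac1{m_f}\,q^{\De}\,\one_g
\end{equation}
for consecutive elements $f<g$ of $F$, where $\De=g-f$. Only the constant $1/m_f$ is in question.

\medskip\noindent{\em 2. The line through two points}

\begin{proposition}\label{line}
If there exist $i\in S_f$ and $j\in S_g$ with $i\ne j$, then
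\[
\lan\one_fp^{u_f-1},\one_{-g}p^{u_g-1}\ran_\De=\frac1{\De\, m_fm_g}.
\]
\end{proposition}

\noindent In this case (\ref{goal}) follows from the divisor equation, as $(\one_g,\one_{-g}p^{u_g-1})=1/m_g$.

\begin{proof}
Let $\calK$ be the stack of maps of degree $\De$ with marked points $x_1,x_2$ of types $f,-g$. For $h\in S_f$ the isotropy group of $x_1$ acts trivially on $L^{w_h}$, so $z_h(x_1)$ is a section of a line bundle on $\calK$, with first Chern class $w_h\ev_1^\ast p$. The same applies at $x_2$. Hence the equations
\begin{equation}\label{cut}
z_h(x_1)=0\quad(h\in S_f-\{i\}),\qquad
z_h(x_2)=0\quad(h\in S_g-\{j\})
\end{equation}
define the zero locus $Z$ of a section of a vector bundle with Euler class
\[
\frac{m_fm_g}{w_iw_j}\ \ev_1^\ast p^{u_f-1}\ \ev_2^\ast p^{u_g-1}.
\]
It suffices to show that $Z$ is a single unobstructed map, cut out transversally, with $w_iw_j\De$ automorphisms. The integral of the Euler class is then $1/(w_iw_j\De)$, which is the assertion.

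\smallskip\noindent
(i) {\it Every map in $Z$ has irreducible domain.}
The points $x_1,x_2$ go to the $i$-th and $j$-th coordinate points of $\PW$. These are distinct, so the chain of components joining $x_1$ to $x_2$ has positive degree. If $C$ had components outside this chain, one of them would have just one special point. Its degree $e$ would satisfy $0<e<\De$, and $e\in F$ by (\ref{congruence}). Then $1/w_h\le e<\De$ for some $h$, contradicting (\ref{gap}).

So $C$ is the chain. Each component has two special points, and therefore positive degree. If there were more than one, the component containing $x_1$ would have degree $0<e<\De$, with $f+e\in F$ by (\ref{congruence}). This is impossible, as $f$ and $g$ are consecutive.

\smallskip\noindent
(ii) {\it The maps in $\calK$ with irreducible domain.}
Choose a coordinate $t$ on the coarse curve with $x_1=0$, $x_2=\infty$. By (A), $L\cong\calO(-f[0]+g[\infty])$. A basis of $H^0(L^{w_h})$ is given by the monomials $t^\nu$ with $f\le \nu/w_h\le g$, and here $\nu/w_h$ can only be $f$ or $g$. Thus
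\[
z_h=a_ht^{w_hf}+b_ht^{w_hg},\qquad a\in V_f,\quad b\in V_g,
\]
where $a_h$ and $b_h$ are the values of the section $z_h$ at $x_1$ and $x_2$. Since $\lfloor w_hg\rfloor-\lceil w_hf\rceil\ge-1$, we have $H^1(L^{w_h})=0$, so these maps are unobstructed.

The object $(C,x_1,x_2,L)$ has no deformations. Its automorphism group is $G=(\C^\ast)^2$, where $(\lambda,\mu)$ acts by $z_h(t)\mapsto\mu^{w_h}z_h(\lambda t)$. So the maps with irreducible domain form the open substack $[U/G]$ of $\calK$, where $U\subseteq V_f\oplus V_g$ is the open set on which the $z_h$ have no common zero.

\smallskip\noindent
(iii) {\it The count.}
On $U$, the equations (\ref{cut}) set all coordinates other than $a_i,b_j$ to zero, so they are transversal. What remains is
\[
z_i=a_it^{w_if},\qquad z_j=b_jt^{w_jg},\qquad z_h=0\quad(h\ne i,j),
\]
and this lies in $U$ exactly when $a_ib_j\ne0$. The group $G$ acts on $(a_i,b_j)\in(\C^\ast)^2$ through the characters $\mu^{w_i}\lambda^{w_if}$ and $\mu^{w_j}\lambda^{w_jg}$. As
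\[
\det\begin{pmatrix}w_i&w_if\\ w_j&w_jg\end{pmatrix}=w_iw_j\De>0,
\]
the action is transitive, with stabilizer of order $w_iw_j\De$.
\end{proof}

\medskip\noindent{\em 3. The remaining case}

\medskip
Suppose now that $S_f=S_g=\{j\}$. Then $\De$ is a multiple of $1/w_j$, so $\De=1/w_j$ by (\ref{gap}). For $h\ne j$ the closed interval $[w_hf,w_hg]$ contains no integer, so $w_h<w_j$. It follows that $-\De<0$ are consecutive in $F$, and $S_{-\De}=\{j\}$. As $S_0$ contains an index other than $j$, Step 2 applies to this pair:
\begin{equation}\label{last}
p\circ\one_{-\De}=\tfrac1{w_j}\,q^\De .
\end{equation}

We claim that $\one_{-\De}\circ\one_g=\one_f$. These three classes are $c_{-1}$, $c_\al$, $c_{\al-1}$, where $\al=N(g)$. So Lemma \ref{shape} gives $\one_{-\De}\circ\one_g=\kappa\one_f$, with
\[
\kappa/w_j=\lan\one_{-\De},\one_g,\one_{-f}\ran_0 .
\]
A map contributing to this invariant has a smooth three-pointed domain, and $L\cong\calO(\De[x_1]-g[x_2]+f[x_3])$. The bundle $L^{w_j}$ is trivial. For $h\ne j$ the bundle $L^{w_h}$ has no cohomology, since
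\[
\lfloor w_h\De\rfloor-\lceil w_hg\rceil+\lfloor w_hf\rfloor=-1 .
\]
Thus $z_j$ is a nonzero constant and the other $z_h$ vanish. This is a single unobstructed map, whose automorphisms are the $w_j$-th roots of unity acting on $L$. Hence $\kappa=1$, as claimed.

Associativity and (\ref{last}) now give
\[
p\circ\one_f=(p\circ\one_{-\De})\circ\one_g=\tfrac1{w_j}\,q^\De\,\one_g .
\]
This is (\ref{goal}), and Theorem \ref{matrix} is proved. \qed

\begin{example} $\P(1,2,3)$

Here $\si_0,\dots,\si_6$ are $0,0,0,\frac13,\frac12,\frac23,1$. Step 2 applies to all four gaps:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|l}
(f,g)&(i,j)&(z_0,z_1,z_2)&\text{product}\\ \hline
(0,\frac13)&(0,2)&(1,0,t)&p\circ p^2=\frac16q^{1/3}\one_{1/3}\\
(\frac13,\frac12)&(2,1)&(0,t,t)&p\circ\one_{1/3}=\frac13q^{1/6}\one_{1/2}\\
(\frac12,\frac23)&(1,2)&(0,t,t^2)&p\circ\one_{1/2}=\frac12q^{1/6}\one_{2/3}\\
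(\frac23,1)&(2,0)&(t,0,t^2)&p\circ\one_{2/3}=\frac13q^{1/3}
\end{array}
\]
These agree with the table in \cite{GS}. \qed
\end{example}

\begin{example} $\P(1,1,3)$

This shows why Step 3 is needed. For $(f,g)=(\frac13,\frac23)$, a map with irreducible domain would be $(0,0,at+bt^2)$, but these sections always have a common zero. So every curve in the moduli space is reducible. Step 3 bypasses this space: from $\one_{2/3}\circ\one_{2/3}=\one_{1/3}$ and $p\circ\one_{2/3}=\frac13q^{1/3}$ we obtain $p\circ\one_{1/3}=\frac13q^{1/3}\one_{2/3}$. \qed
\end{example}

\section{The D-module and its self-adjointness}\label{dmodule}

We recall the objects of section 4 of \cite{GS}. Let $\calF$ be the ring of Laurent polynomials in $q^{1/l}$ with coefficients holomorphic near $\h=0$. Let $D^\h$ be the ring generated over $\calF$ by $\h\partial$, and let $\calM=D^\h/(T_w-q)$ be the quotient by the left ideal. Put
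\[
P_0=1,\qquad P_\al=\tfrac1{r_\al}\,\h\partial\, P_{\al-1}.
\]
The operator $P_\al$ has order $\al$ and invertible leading coefficient, so $P_0,\dots,P_{s-1}$ is an $\calF$-basis of $\calM$. With $|\h|=2$, $|\partial|=0$, $|q|=2s$, it has weight $2\al-2s\si_\al$, which is $|c_\al|$ by (\ref{degree}).

Let a bar denote the substitution $\h\mapsto-\h$. The dual module $\bar\calM^\ast$ is $\operatorname{Hom}_\calF(\calM,\calF)$ with the action
\[
\xi\odot\pi=\bar\xi\,\pi\quad(\xi\in\calF),\qquad
(\h\partial\odot\pi)(P)=\pi(\h\partial P)-\h\partial\big(\pi(P)\big).
\]
Define $\de_n\in\bar\calM^\ast$ by $\de_n\big(\sum_{\al=0}^{s-1}\xi_\al(\h\partial)^\al\big)=\xi_n$.

The quantum D-module is $\calH=\HO\PW\otimes\calF$, on which $\h\partial$ acts as $\nabla=\h\partial+p\,\circ$. The next statement contains Proposition 4.1 and Corollary 4.3 of \cite{GS}. Its proof rests on the standard compatibility of $\nabla$ with the pairing.

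\begin{proposition}\label{sa} $ $

\noindent(1) The map $P\mapsto P\cdot1$ induces an isomorphism $\calM\to\calH$ of $D^\h$-modules, sending $P_\al$ to $c_\al$.

\noindent(2) The element $\de_n$ is annihilated by $T_w-q$ and generates $\bar\calM^\ast$, and $P\mapsto P\odot\de_n$ induces an isomorphism $\calM\to\bar\calM^\ast$.

\noindent(3) We have $\frac1{w_0\cdots w_n}(P_\al\odot\de_n)(P_\be)=(c_\al,c_\be)$. This equals $1/m_{\si_\al}$ if $\al+\be\equiv n$ modulo $s$, and $0$ otherwise.
\end{proposition}

\begin{proof}
Theorem \ref{matrix} gives $P_\al\cdot1=c_\al$. Since $R_\al$ is a constant multiple of $q^{\si_\al}$, it also gives
\[
(\nabla-\si_\al\h)(R_\al c_\al)=R_{\al+1}c_{\al+1}.
\]
Now $T_w=w^w\prod_{\al=0}^{s-1}(\h\partial-\si_\al\h)$, so $T_w\cdot1=w^wR_sc_s=q$. The map in (1) is therefore well defined, and it takes a basis to a basis. We use it to identify $\calM$ with $\calH$.

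As $p\,\circ$ is self-adjoint, we have
\[
(\overline{\nabla a},b)=(\bar a,\nabla b)-\h\partial(\bar a,b)\qquad(a,b\in\calH).
\]
This says that the bijection $\Phi:a\mapsto w_0\cdots w_n\,(\bar a,\ \cdot\ )$ is an isomorphism of $D^\h$-modules $\calM\to\bar\calM^\ast$. For $\al\le n$ we have $\nabla^\al1=p^\al$. For $n<\al<s$, the element $\nabla^\al1$ is a combination of $c_{n+1},\dots,c_\al$, which are orthogonal to $1$. Hence $\Phi(1)=\de_n$, and $\Phi(P)=P\odot\de_n$. This proves (2) and the first part of (3). The second part is the formula for the pairing in section \ref{notation}, because $N(f)+N(-f)=n+1-u_f$.
\end{proof}

Like the construction in \cite{GS}, this section can be read without Gromov-Witten theory, by taking the matrix of Theorem \ref{matrix} as the definition of $p\,\circ$. Its self-adjointness is then seen directly. The cup product with $p$ is self-adjoint, and the remaining entries
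\[
(p\circ\one_fp^{u_f-1},\one_{-g}p^{u_g-1})=\frac{q^{g-f}}{m_fm_g}
\]
are unchanged when the consecutive pair $(f,g)$ is replaced by $(-g,-f)$.

\end{document}
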